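\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Linear Coded Caching with Near-Optimal Rate and Subexponential Packet Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coded caching scheme is measured by its rate $R$ and by the number $F$ of packets per file. For $K$ users and memory ratio $z/q$, Cheng, Li, Tang and Wei gave binary linear schemes with $R=q-z$ and $F$ exponential in $K$.

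In this paper, polynomials vanishing with high multiplicity are used to construct binary linear schemes with $R\le\frac{q-z}{z}+\epsilon$ and $\log F=O(\epsilon^{-1}\log K\cdot\log(\epsilon^{-1}\log K))$. For $z\ge2$ and fixed $\epsilon$, the rate is divided by almost $z$ and the packet number becomes $K^{O(\log\log K)}$. The packet number remains subexponential even for $\epsilon=(\log K)^3/K$, whereas the schemes obtained from nearly orthogonal vectors are exponential once $\epsilon\le K^{-1/2}$. Two converses are also proved. First, the Maddah-Ali--Niesen rate is exactly optimal for the linear schemes of Cheng et al., although these allow coded placement. Second, for $z=1$ and $R=q-1$, every scheme whose decoding matrices have the diagonal form used by Cheng et al.\ satisfies $F\ge q^{K/(2q)}$. The latter bound also removes the logarithmic gap in the Alrabiah--Guruswami bound for minimum storage regenerating codes.
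\end{abstract}

\begin{IEEEkeywords}
Linear coded caching, rate, packet number, multiplicities, minimum storage regenerating codes
\end{IEEEkeywords}

\section{Introduction}

Storing part of a library at the users before their requests are known lowers the load of a network at busy times. In the centralized model, a server with $N$ files broadcasts to $K$ users, each able to store $M$ files. The \emph{rate} $R$ is the length of the broadcast, measured in files. A scheme which cuts every file into $F$ packets is called an $F$-division scheme.

Maddah-Ali and Niesen \cite{MN} showed that coding keeps the rate bounded as $K$ grows. When $t=KM/N$ is an integer, their scheme (the MN scheme) has $R=\frac{K-t}{t+1}$ and $F=\binom Kt$. For a fixed memory ratio this rate tends to $\frac NM-1$, but $F$ is exponential in $K$. We ask how few packets suffice to come within $\epsilon$ of this rate.

\subsection{Prior work}

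Our starting point is the paper of Cheng, Li, Tang and Wei \cite{CLTW}. They introduced linear schemes, in which a user caches linear combinations of the packets of each file. These include all schemes given by placement delivery arrays (PDAs) \cite{YCTC}. Their main construction has $\frac MN=\frac zq$ and $R=q-z$. According to \cite{CHWW}, it is the only class of linear schemes known to outperform identical uncoded placement.

{\bf Transmission rate:} For $N\ge K$, the MN rate is optimal under uncoded placement \cite{WTP,YMA1}. For arbitrary placement it is optimal within a factor of about $2$, and it is optimal for large $N$ when $K\le5$ \cite{YMA2}. These results do not decide whether a linear scheme can have a smaller rate.

{\bf Packet number:} Shangguan, Zhang and Ge \cite{SZG} obtained constant rate with $\log F=O(K^{1/t})$ for each fixed $t$, at a rate depending on $t$. They raised the problem of constant rate with polynomial $F$. Shanmugam, Tulino and Dimakis \cite{STD} obtained $F=K$ with a rate that is a small power of $K$.

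Stronger asymptotic results follow from graph theory. Goel, Kapralov and Khanna \cite{GKK}, extending Fischer et al.\ \cite{FLN}, constructed bipartite graphs with $F$ vertices on each side which are unions of $F^{\Omega(1/\log\log F)}$ disjoint induced matchings of size $(\frac12-\epsilon)F$. Taking the matchings as users gives a PDA with $\frac MN=\frac12+\epsilon$, $R=1$ and $F=K^{O(\log\log K)}$. So for \emph{fixed} $\epsilon$ this order of growth is already available, and we do not improve it. However, these graphs come from $K$ vectors with normalized inner products $O(\epsilon)$, and $F$ is at least exponential in the dimension of the vectors. That dimension is $\Omega(\min\{K,\epsilon^{-2}\})$ by the rank bound in \cite{Alon}. Hence the method gives exponential $F$ when $\epsilon\le K^{-1/2}$.

\begin{table}[ht]
\centering
\caption{Rates and packet numbers for fixed $q$ and $z$}\label{tab}
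\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Scheme & $M/N$ & $R$ & $\log F$\\ \hline
MN scheme \cite{MN} & $\frac zq$ & $\frac{q-z}{z}-\Theta(\frac1K)$ & $\Theta(K)$\\ \hline
Cheng et al.\ \cite{CLTW} & $\frac zq$ & $q-z$ & $\Theta(K)$\\ \hline
Graphs of \cite{GKK} & $\frac12+\epsilon$ & $1$ & $O(\log K\log\log K)$ for fixed $\epsilon$; always $\Omega(\min\{K,\epsilon^{-2}\})$\\ \hline
Theorem \ref{th-main} & $\frac zq$ & $\le\frac{q-z}{z}+\epsilon$ & $O(\epsilon^{-1}\log K\cdot\log(\epsilon^{-1}\log K))$\\ \hline
\end{tabular}
\end{table}

This paper makes three contributions. Firstly, for every memory ratio and every $K$ we construct a binary linear scheme whose exponent depends on $\epsilon^{-1}$ in place of $\epsilon^{-2}$, up to logarithmic factors (Theorem \ref{th-main} and Table \ref{tab}). We know of no earlier scheme with fixed memory ratio and subexponential $F$ whose rate is within $K^{-1/2}$ of the MN rate. Ours comes within $O((\log K)^3/K)$. Secondly, we prove that no linear scheme has a rate below the MN rate (Theorem \ref{th-rate}). Thirdly, we prove $F\ge q^{K/(2q)}$ for schemes with $z=1$, $R=q-1$ and diagonal decoding matrices (Theorem \ref{th-packet}). For minimum storage regenerating (MSR) codes, this is the improvement of the base of the exponent proposed by Alrabiah and Guruswami \cite{AG}.

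Section \ref{sec-pre} recalls linear schemes and Section \ref{sec-con} gives the construction. Sections \ref{sec-rate} and \ref{sec-msr} contain the two lower bounds. Section \ref{sec-end} concludes, and the proofs for the construction are in the appendices.

\section{Problem formulation and preliminaries}\label{sec-pre}

We write $[0,K)=\{0,\ldots,K-1\}$ and $\mu=M/N<1$. The files $\mathbf W_0,\ldots,\mathbf W_{N-1}$ are column vectors of length $F$ over a field $\mathbb F$.

\begin{definition}[\cite{CLTW}]\label{def-lin}
An $F$-division $(K,M,N)$ \emph{linear scheme} of rate $R$ consists of a $\mu F\times F$ caching matrix $\mathbf S_k$ of full row rank, an $RF\times F$ coding matrix $\mathbf A_k$ and a $(1-\mu)F\times RF$ decoding matrix $\mathbf S'_k$ for each $k\in[0,K)$, such that
\begin{equation}\label{eq-rank}
\mathrm{rank}\begin{pmatrix}\mathbf S_k\\ \mathbf S'_k\mathbf A_{k'}\end{pmatrix}
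=\begin{cases}F,&k'=k,\\ \mu F,&k'\ne k.\end{cases}
\end{equation}
\end{definition}

User $k$ stores $\mathbf S_k\mathbf W_i$ for all $i$. On the request $(d_0,\ldots,d_{K-1})$ the server sends $\mathbf X=\sum_k\mathbf A_k\mathbf W_{d_k}$. By \eqref{eq-rank}, user $k$ can cancel the terms with $k'\ne k$ from $\mathbf S'_k\mathbf X$ and then solve for $\mathbf W_{d_k}$. The main theorem of \cite{CLTW} is the following.

\begin{lemma}[{\cite[Theorem 4]{CLTW}}]\label{le-old}
For positive integers $m$ and $z<q$, there is a linear scheme over $\mathbb F_2$ with $K=m(q+1)\lfloor\frac{q-1}{q-z}\rfloor$, $\frac MN=\frac zq$, $R=q-z$ and $F=q^m$.
\end{lemma}

It is convenient to work with subspaces. Let $V=\mathbb F^F$ and $U=\mathbb F^{RF}$ be spaces of row vectors, and let $A_k:U\to V$ be multiplication by $\mathbf A_k$. Let $\cS_k\subseteq V$ and $\cD_k\subseteq U$ be the row spaces of $\mathbf S_k$ and $\mathbf S'_k$. Then \eqref{eq-rank} says
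\begin{equation}\label{eq-space}
A_{k'}\cD_k\subseteq\cS_k\quad(k'\ne k),\qquad\qquad A_k\cD_k+\cS_k=V.
\end{equation}
Comparing dimensions shows that, in a linear scheme, $A_k$ induces a bijection from $\cD_k$ to $V/\cS_k$.

\begin{lemma}\label{le-pad}
Suppose that linear maps $A_k:U\to V$ and subspaces $\cS_k\subseteq V$, $\cD_k\subseteq U$ satisfy \eqref{eq-space}. Let $F=\dim V$, and let $Z<F$ be an integer with $\dim\cS_k\le Z$ for all $k$. Then there is an $F$-division linear scheme with $\frac MN=\frac ZF$ and $R=\frac{\dim U}{F}$.
\end{lemma}
\begin{proof}
Enlarge each $\cS_k$ to dimension $Z$. Then replace $\cD_k$ by a subspace which $A_k$ maps bijectively onto $V/\cS_k$. Both steps preserve \eqref{eq-space}, and a choice of bases gives the matrices.
\end{proof}

\section{A construction from polynomials with high multiplicity}\label{sec-con}

\subsection{Intuitions}

We take for $V$ a space of polynomials and give each user its own notion of degree. User $k$ caches the polynomials of small degree in its sense, and $A_k$ multiplies by powers of a polynomial $f_k$. If $f_k$ has large degree for user $k$ and small degree for all other users, then it brings new information to user $k$, while its interference stays inside the other caches. The use of nearly invariant spaces of polynomials goes back to interference alignment \cite{CJ}. We find the $f_k$ by the dimension count of the method of multiplicities, see for example \cite{DKSS}.

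For $\mathbf p=(p_1,\ldots,p_n)$, the \emph{coordinates adapted to $\mathbf p$} are
\begin{equation}\label{eq-coord}
y_0=x_0,\qquad y_i=x_i-p_ix_0\quad(1\le i\le n).
\end{equation}
For a polynomial $f(x_0,\ldots,x_n)$, let $\deg_{\mathbf p}f$ be its degree in $y_0$ when it is written in these coordinates. If $f$ is homogeneous of degree $n$, then the coefficient of $y_0^n$ is $f(1,\mathbf p)$. Moreover $\deg_{\mathbf p}f\le\delta$ means that $f$ vanishes at $(1,\mathbf p)$ with multiplicity at least $n-\delta$.

\begin{lemma}\label{le-forms}
Let $1\le\delta<n$ and $2\le K\le2^\delta$ be integers, and let $\mathbb E=\mathbb F_{2^{4n}}$. There are points $\mathbf p_k\in\mathbb E^n$ and homogeneous polynomials $f_k\in\mathbb E[x_0,\ldots,x_n]$ of degree $n$, $k\in[0,K)$, such that
\[
f_k(1,\mathbf p_k)=1\qquad\text{and}\qquad\deg_{\mathbf p_{k'}}f_k\le\delta\quad\text{for all }k'\ne k.
\]
\end{lemma}

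The proof is in Appendix A. The loss in rate will be proportional to $\delta/n$, so about $\epsilon^{-1}\log K$ variables are enough.

To reach every memory ratio we arrange the powers of $f_k$ in a matrix. For integers $1\le a<b$, put
\[
g(i,j)=(j+1)a-i(b-a),\qquad i\in[0,a),\ j\in[0,b-a).
\]
Let $\mathbf G(T)$ be the $a\times(b-a)$ matrix whose $(i,j)$ entry is $T^{g(i,j)}$ if $1\le g(i,j)<b$, and $0$ otherwise.

\begin{example}
For $a=1$ we get $\mathbf G(T)=(T,T^2,\ldots,T^{b-1})$. For $a=3$ and $b=8$ we get
\[
\mathbf G(T)=\begin{pmatrix}T^3&T^6&0&0&0\\ 0&T&T^4&T^7&0\\ 0&0&0&T^2&T^5\end{pmatrix}.
\]
\end{example}

\subsection{New construction}

\begin{construction}\label{con}
Let $b$ and $\delta\ge1$ be powers of $2$, let $1\le a<b$ and $2\le K\le2^\delta$. Put $n=b\delta$ and $Q=bn$, take $\mathbb E$, $\mathbf p_k$ and $f_k$ from Lemma \ref{le-forms}, and let
\[
\cP=\mathbb E[x_0,\ldots,x_n]/(x_0^Q,\ldots,x_n^Q).
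\]
Since $Q$ is a power of the characteristic, the coordinates \eqref{eq-coord} satisfy $y_i^Q=x_i^Q-p_i^Qx_0^Q$ for $i\ge1$. Thus $(y_0^Q,\ldots,y_n^Q)=(x_0^Q,\ldots,x_n^Q)$. So in the coordinates adapted to $\mathbf p_k$, the monomials with all exponents less than $Q$ form a basis of $\cP$. Let $\cP_k(h)$ be the span of those in which the exponent of $y_0$ is less than $h$. Define
\[
V=\cP^{a},\qquad U=\cP^{b-a},\qquad \cS_k=\cP_k\big((a+1)n\big)^{a},\qquad \cD_k=\cP_k(an)^{b-a},
\]
where the exponents denote direct sums, and define $A_k:U\to V$ by $A_k\mathbf u=\mathbf G(f_k)\mathbf u$.
\end{construction}

\begin{lemma}\label{le-con}
The spaces and maps in Construction \ref{con} satisfy \eqref{eq-space}. Moreover
\[
\dim_{\mathbb E}V=aQ^{n+1},\qquad\frac{\dim U}{\dim V}=\frac{b-a}{a},\qquad\frac{\dim\cS_k}{\dim V}=\frac{a+1}{b}.
\]
\end{lemma}

Lemma \ref{le-con} is proved in Appendix B. A suitable choice of $a$, $b$ and $\delta$, made in Appendix C, gives our main result.

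\begin{theorem}\label{th-main}
Let $z<q$ and $K\ge2$ be positive integers and let $0<\epsilon\le1$. There is an $F$-division $(K,M,N)$ linear scheme over $\mathbb F_2$ with
\[
\frac MN=\frac zq,\qquad R\le\frac{q-z}{z}+\epsilon,\qquad F\le q\,\Lambda^{3\Lambda},\qquad\text{where }\ \Lambda=\frac{16q^2\log_2K}{\epsilon z^2}.
\]
\end{theorem}

\begin{corollary}\label{co-main}
Fix $z<q$. As $K\to\infty$, there are binary linear schemes with $\frac MN=\frac zq$ and any one of the following pairs of parameters.
\begin{itemize}
\item[(I)] $R\le\frac{q-z}{z}+\epsilon$ and $F=K^{O(\log\log K)}$, for any fixed $\epsilon>0$.
\item[(II)] $R\le\frac{q-z}{z}+K^{-\alpha}$ and $F=2^{O(K^\alpha\log^2K)}$, for any fixed $0<\alpha<1$.
\item[(III)] $R\le\frac{q-z}{z}+\frac{\log^3K}{K}$ and $F=2^{O(K/\log K)}$.
\end{itemize}
\end{corollary}

\begin{remark}
Let us compare with Lemma \ref{le-old}, for the same $K$ and $\frac MN$ and for fixed $q$.
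\begin{itemize}
\item If $z\ge2$ and $\epsilon<\frac12$, then $\frac{q-z}{z}+\epsilon<q-z$. So the rate is strictly smaller, and the packet number falls from $q^m$ to $m^{O(\log\log m)}$.
\item If $z=1$, adding $\frac{\log^3K}{K}$ to the rate $q-1$ lowers the packet number from $q^m$ to $2^{O(m/\log m)}$.
\end{itemize}
The constants in Theorem \ref{th-main} are large, so the gain in $F$ is asymptotic.
\end{remark}

\section{The optimal rate of linear coded caching schemes}\label{sec-rate}

The converses in \cite{WTP,YMA1} sort the packets by the number of users who cache them. Under coded placement the spaces $\cS_k$ need not be spanned by subsets of one basis, so this number is not defined. We replace it by a chain of subspaces built one user at a time, which is an iterated form of the usual convolution of two filtrations.

For a finite-dimensional space $X$ with subspaces $E_0,\ldots,E_{K-1}$, and for $t\in\mathbb Z$, define
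\begin{equation}\label{eq-chain}
X_0^t=\begin{cases}X,&t\le0,\\ 0,&t>0,\end{cases}\qquad\qquad X_{k+1}^t=X_k^t+(X_k^{t-1}\cap E_k).
\end{equation}
By induction, $X_k^{t+1}\subseteq X_k^t$, with $X_k^t=X$ for $t\le0$ and $X_k^t=0$ for $t>k$. Put
\[
x_k(t)=\dim X_k^t-\dim X_k^{t+1},\qquad e_k(t)=\dim(X_k^t\cap E_k)-\dim(X_k^{t+1}\cap E_k).
\]
Both numbers are nonnegative, and both vanish unless $0\le t\le k$.

\begin{lemma}\label{le-chain}
We have $x_{k+1}(t)=x_k(t)-e_k(t)+e_k(t-1)$ and $\sum_{t\ge1}\dim X_K^t=\sum_k\dim E_k$.
\end{lemma}
\begin{proof}
The two summands in \eqref{eq-chain} intersect in $X_k^t\cap E_k$. Hence $\dim X_{k+1}^t=\dim X_k^t+e_k(t-1)$. Taking differences in $t$ gives the first identity. Summing over $t\ge1$ and over $k$ gives the second.
\end{proof}

\begin{theorem}\label{th-rate}
Every $(K,M,N)$ linear scheme, over any field and with any packet number, satisfies
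\begin{equation}\label{eq-rate}
\binom{c+2}{2}R+\binom{K-c}{2}\ge\Big(1-\frac MN\Big)\binom{K+1}{2}\qquad\text{for all }c\in[0,K).
\end{equation}
Consequently $(\frac MN,R)$ lies on or above the piecewise linear curve through the MN points $(\frac tK,\frac{K-t}{t+1})$, $0\le t\le K$.
\end{theorem}
\begin{proof}
Apply \eqref{eq-chain} to $U$ with the subspaces $\cD_k$, and write $U_k^t$, $u_k(t)$, $d_k(t)$ for $X_k^t$, $x_k(t)$, $e_k(t)$. Apply it to $V$ with the subspaces $\cS_k$, and write $V_k^t$, $v_k(t)$, $s_k(t)$. Let $n_k(t)=v_k(t)-s_k(t)$ and $L=(1-\mu)F$. Then $\sum_td_k(t)=\sum_tn_k(t)=L$.

The first condition in \eqref{eq-space} gives, by induction on $k$, that $A_{k'}U_k^t\subseteq V_k^t$ for all $k'\ge k$. Since $A_k$ induces an injection $\cD_k\to V/\cS_k$, it embeds $U_k^t\cap\cD_k$ in $V_k^t/(V_k^t\cap\cS_k)$. Thus $\sum_{t'\ge t}d_k(t')\le\sum_{t'\ge t}n_k(t')$. Summing over $t\ge1$, we obtain
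\begin{equation}\label{eq-mean}
\sum_tt\,d_k(t)\le\sum_tt\,n_k(t).
\end{equation}

Let $\beta(x)=x(x-1)/2$. For every integer $x$ we have $\beta(x)\ge0$ and $\beta(x)-\beta(x-1)=x-1$. Define
\[
\Phi_k=\sum_t\Big(u_k(t)\,\beta(c+2-t)+v_k(t)\,\beta(K-c-k+t)\Big)\ge0.
\]
By Lemma \ref{le-chain}, $u_{k+1}(t)=u_k(t)-d_k(t)+d_k(t-1)$ and $v_{k+1}(t)=n_k(t)+s_k(t-1)$. Together with \eqref{eq-mean} this gives
\[
\Phi_k-\Phi_{k+1}=\sum_td_k(t)(c+1-t)+\sum_tn_k(t)(K-c-k+t-1)\ge L(K-k).
\]
Summing over $k\in[0,K)$ yields $\Phi_0\ge L\binom{K+1}{2}$. As $\Phi_0=RF\binom{c+2}{2}+F\binom{K-c}{2}$, this is \eqref{eq-rate}. Finally, substitution shows that \eqref{eq-rate} holds with equality at the MN points $t=c$ and $t=c+1$. So its boundary is the line through these two points.
\end{proof}

\begin{remark}
The MN scheme is linear, and so are its memory-sharing combinations. Hence Theorem \ref{th-rate} determines the least rate of a linear scheme for every $K$ and every rational $\mu$. For $\mu>0$, convexity gives
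\[
R\ge\frac{K(1-\mu)}{1+K\mu}>\frac{1-\mu}{\mu}-\frac{1}{K\mu^2}.
\]
So the rate in Theorem \ref{th-main} exceeds the least possible one by at most $\epsilon+\frac{q^2}{Kz^2}$. Schemes whose caches mix different files are outside Definition \ref{def-lin}, and the theorem says nothing about them.
\end{remark}

\section{Packet number and minimum storage regenerating codes}\label{sec-msr}

We now turn to the case $z=1$ with rate exactly $q-1$. Call a linear scheme with $\frac MN=\frac1q$ and $R=q-1$ \emph{diagonal} if $\mathbf S'_k=\mathrm{diag}(\mathbf S_k,\ldots,\mathbf S_k)$, with $q-1$ blocks, for every $k$. The schemes of Lemma \ref{le-old} with $z=1$ are diagonal \cite[Construction 1]{CLTW}, and they have $F=q^{K/(q+1)}$.

In a diagonal scheme, cut $\mathbf A_k$ into $q-1$ square blocks. Let $B_{k,1},\ldots,B_{k,q-1}$ be the corresponding maps on $V$, and let $B_{k,0}$ be the identity. Then \eqref{eq-space} becomes
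\begin{equation}\label{eq-msr}
\dim\cS_k=\frac Fq,\qquad B_{k',i}\cS_k\subseteq\cS_k\quad(k'\ne k,\ i\in[0,q)),\qquad\sum_{i=0}^{q-1}B_{k,i}\cS_k=V.
\end{equation}
When the maps are invertible, this is called an MSR subspace family. For such families Alrabiah and Guruswami \cite{AG} proved $F^2\ge\big(\frac{q^2}{q^2-q+1}\big)^K$, that is, $\log F=\Omega(K/q)$. They did so by following the dimension of the space of all maps which preserve the first $k$ subspaces. We use the same spaces, but we measure their restrictions to the chain \eqref{eq-chain}.

\begin{theorem}\label{th-packet}
Let $q\ge2$, and suppose that $K$ subspaces of a space $V$ of dimension $F\ge1$ satisfy \eqref{eq-msr}. Then $F^2\ge q^{\lceil K/q\rceil}$. In particular, every diagonal scheme has $F\ge q^{K/(2q)}$.
\end{theorem}
\begin{proof}
For $0\le k\le K$, let $\cM_k$ be the space of linear maps $T:V\to V$ with $T\cS_l\subseteq\cS_l$ for all $l<k$. It is closed under composition and contains the identity. For $k<K$ it contains $\cM_{k+1}$ and all the $B_{k,i}$. For a subspace $Y\subseteq V$ let
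\[
\rho_k(Y)=\dim\{T|_Y:\ T\in\cM_k\}.
\]
For any subspaces $Y$ and $Y'$, the rank--nullity theorem gives
\begin{align}
\rho_{k+1}(Y+Y')-\rho_{k+1}(Y')&=\dim\{T|_Y:\ T\in\cM_{k+1},\ TY'=0\}\notag\\
&\le\dim\{T|_Y:\ T\in\cM_k,\ T(Y\cap Y')=0\}=\rho_k(Y)-\rho_k(Y\cap Y').\label{eq-sub}
\end{align}

Next let $Y'\subseteq\cS_k$. By \eqref{eq-msr}, the map $(\mathbf s_0,\ldots,\mathbf s_{q-1})\mapsto\sum_iB_{k,i}\mathbf s_i$ from $\cS_k^q$ to $V$ is onto. It is therefore bijective, since both spaces have dimension $F$. If $T_0,\ldots,T_{q-1}\in\cM_{k+1}$, then every $T_i$ maps $Y'$ into $\cS_k$. So the restriction of $\sum_iB_{k,i}T_i\in\cM_k$ to $Y'$ determines all the restrictions $T_i|_{Y'}$. Hence
\begin{equation}\label{eq-drop}
q\,\rho_{k+1}(Y')\le\rho_k(Y')\qquad\text{for }Y'\subseteq\cS_k.
\end{equation}

Let $V_k^t$ be the chain \eqref{eq-chain} for the subspaces $\cS_k$. Take $Y=V_k^t$ and $Y'=V_k^{t-1}\cap\cS_k$ in \eqref{eq-sub} and \eqref{eq-drop}. We get
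\begin{equation}\label{eq-step}
\rho_{k+1}(V_{k+1}^t)\le\rho_k(V_k^t)-\rho_k(V_k^t\cap\cS_k)+\frac1q\,\rho_k(V_k^{t-1}\cap\cS_k).
\end{equation}
Put $\Psi_k=\sum_{t\in\mathbb Z}q^t\rho_k(V_k^t)$. Multiply \eqref{eq-step} by $q^t$ and sum over $t\in\mathbb Z$. All the series converge, because every value of $\rho_k$ and $\rho_{k+1}$ is at most $F^2$ and the terms vanish for $t>k+1$. The last two series cancel. Therefore
\[
\Psi_K\le\Psi_{K-1}\le\cdots\le\Psi_0=F^2\sum_{t\le0}q^t.
\]
By Lemma \ref{le-chain}, $\sum_{t\ge1}\dim V_K^t=KF/q$. So $V_K^t\ne0$ for all $t\le\lceil K/q\rceil$. For these $t$ we have $\rho_K(V_K^t)\ge1$, since $\cM_K$ contains the identity. Thus $\Psi_K\ge q^{\lceil K/q\rceil}\sum_{t\le0}q^t$, and the theorem follows.
\end{proof}

So the least packet number of a diagonal scheme is $q^{\Theta(K/q)}$ for $K\ge q$, and the exponent in Lemma \ref{le-old} is within a factor $\frac{2q}{q+1}<2$ of the best possible for such schemes.

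A $(K+r,K)$ MSR code with subpacketization $F$ is a linear maximum distance separable code with symbols in $\mathbb F^F$, in which each of the $K$ systematic nodes can be repaired linearly from $F/r$ field elements of every other node. The following reduction is due to Tamo, Wang and Bruck \cite{TWB}. We quote it from \cite[Proposition 2]{AG}.

\begin{lemma}[\cite{TWB,AG}]\label{le-msr}
If a $(K+r,K)$ MSR code with subpacketization $F$ exists, then there are $K-1$ subspaces of $\mathbb F^F$ which satisfy \eqref{eq-msr} with $q=r$.
\end{lemma}

\begin{corollary}\label{co-msr}
For $r\ge2$, every $(K+r,K)$ MSR code has subpacketization $F\ge r^{(K-1)/(2r)}$.
\end{corollary}

Since $r^{1/r}>\frac{r^2}{r^2-r+1}$ for all $r\ge2$, this is stronger than the bound of \cite{AG} for every $r$. For large $r$ the exponent grows by a factor of about $\ln r$. The codes of Wang, Tamo and Bruck \cite{WTB} have $F=r^{K/(r+1)}$, so the remaining gap in the exponent is less than a factor of $2$ for large $K$.

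\medskip
\noindent{\bf Open problems:} Three questions are not settled here.
\begin{itemize}
\item Can $K^{O(\log\log K)}$ in Corollary \ref{co-main}-(I) be replaced by a polynomial in $K$?
\item For fixed $\mu$, must every linear scheme with $R\le\frac{1-\mu}{\mu}+\epsilon$ have $\log F=\Omega(\min\{K,\epsilon^{-1}\})$? This would make the exponent in Theorem \ref{th-main} optimal up to logarithmic factors. Theorem \ref{th-packet} covers only diagonal schemes.
\item Does \eqref{eq-msr} force $K\le(q+1)\log_qF+O(1)$, as conjectured for MSR codes in \cite{AG}? We obtain $K\le2q\log_qF$.
\end{itemize}

\section{Conclusion}\label{sec-end}

We constructed binary linear coded caching schemes whose rate is within $\epsilon$ of $\frac NM-1$ and whose packet number has an exponent nearly linear in $\epsilon^{-1}\log K$. For $z\ge2$ and large $K$ they improve both the rate and the packet number of the schemes in \cite{CLTW}. A single chain of subspaces then gave two converses. The MN rate is exactly optimal among linear schemes, and the least packet number of diagonal schemes and of MSR codes is determined up to a constant factor in the exponent.

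\section*{Appendix A: Proof of Lemma \ref{le-forms}}
\begin{proof}
Let $c_i=\binom{n+i}{i}$ be the number of monomials of degree $i$ in $n+1$ variables. For $1\le i\le n$ we have $c_{i-1}/c_i=\frac{i}{n+i}\le\frac12$. Hence
\begin{equation}\label{eq-count}
(K-1)\,c_{n-\delta-1}\le(K-1)2^{-\delta-1}c_n<c_n.
\end{equation}

First regard the $Kn$ coordinates of $\mathbf p_0,\ldots,\mathbf p_{K-1}$ as independent indeterminates over $\mathbb F_2$. Let $f$ be homogeneous of degree $n$, with $c_n$ unknown coefficients. The condition $\deg_{\mathbf p}f\le\delta$ says that no monomial divisible by $y_0^{\delta+1}$ occurs in $f(y_0,y_1+p_1y_0,\ldots,y_n+p_ny_0)$. This is a system of $c_{n-\delta-1}$ homogeneous linear equations. Its coefficients are polynomials of degree at most $n$ in $\mathbf p$.

Fix $k$ and impose these equations for all $\mathbf p_{k'}$ with $k'\ne k$. By \eqref{eq-count}, the combined system has rank $\varrho<c_n$ over the field of rational functions. Choose a nonsingular $\varrho\times\varrho$ submatrix and one further column. Cramer's rule gives a nonzero solution $\tilde f_k$, each of whose coefficients is zero or a $\varrho\times\varrho$ minor. These coefficients are polynomials of degree at most $n(c_n-1)$, and they do not involve $\mathbf p_k$.

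Distinct monomials of degree $n$ remain distinct after the substitution $(x_0,\ldots,x_n)=(1,\mathbf p_k)$. Therefore $\Delta_k=\tilde f_k(1,\mathbf p_k)$ is a nonzero polynomial in the $Kn$ indeterminates, of degree at most $nc_n$. The product $\prod_k\Delta_k$ is nonzero and has degree at most
\[
Knc_n<2^n\cdot2^n\cdot4^n=|\mathbb E|.
\]
So it is nonzero at some point of $\mathbb E^{Kn}$. Specialize the indeterminates to this point and put $f_k=\tilde f_k/\Delta_k$. The linear equations are polynomial identities, so they still hold. Also $f_k(1,\mathbf p_k)=1$.
\end{proof}

\section*{Appendix B: Proof of Lemma \ref{le-con}}
\begin{proof}
The dimensions follow from $\dim\cP=Q^{n+1}$ and $\dim\cP_k(h)=hQ^n$ for $h\le Q=bn$. To check \eqref{eq-space}, fix $k$ and use the coordinates adapted to $\mathbf p_k$.

Let $k'\ne k$. Every nonzero entry of $\mathbf G(f_{k'})$ is a power of $f_{k'}$ with exponent less than $b$. Its degree in $y_0$ is therefore less than $b\delta=n$. Multiplication by it maps $\cP_k(an)$ into $\cP_k((a+1)n)$. Thus $A_{k'}\cD_k\subseteq\cS_k$.

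It remains to show that $W=A_k\cD_k+\cS_k$ equals $V$. Let $I$ be the ideal of $\cP$ generated by $y_1,\ldots,y_n$. We first prove
\begin{equation}\label{eq-nak}
V=W+IV.
\end{equation}
Write $\mathbf e_i$ for the unit vectors of $U$ and of $V$. The space $V/(\cS_k+IV)$ is spanned by the vectors
\[
\mathbf v=y_0^{(a+l)n+h}\,\mathbf e_i,\qquad i\in[0,a),\quad l\in[0,b-a),\quad h\in[0,n).
\]
Fix such a vector. Since $0\le i(b-a)+l<a(b-a)$, we can write $i(b-a)+l=ja+w$ with $j\in[0,b-a)$ and $w\in[0,a)$. Let $\mathbf u=y_0^{wn+h}\mathbf e_j$, which lies in $\cD_k$.

As $f_k$ is homogeneous of degree $n$ and $f_k(1,\mathbf p_k)=1$, we have $f_k\equiv y_0^n\pmod I$. So modulo $I$, component $i'$ of $A_k\mathbf u$ is $y_0^{(g(i',j)+w)n+h}$ if $1\le g(i',j)<b$, and it is $0$ otherwise. Here
\[
g(i',j)+w=a+l+(i-i')(b-a).
\]
There are three cases.
\begin{itemize}
\item If $i'=i$, then $g(i,j)=a+l-w$ lies between $1$ and $b-1$. The component is $y_0^{(a+l)n+h}$.
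\item If $i'<i$, then $g(i',j)+w\ge b$. The component is $0$, because $y_0^{bn}=0$.
\item If $i'>i$, then $g(i',j)+w<a$. The component lies in $\cP_k(an)$.
\end{itemize}
Hence $A_k\mathbf u\equiv\mathbf v\pmod{\cS_k+IV}$, which proves \eqref{eq-nak}.

The spaces $\cD_k$ and $\cS_k$ are closed under multiplication by $y_1,\ldots,y_n$, and $A_k$ is $\cP$-linear. So $W$ is closed under these multiplications too. Multiplying \eqref{eq-nak} by the monomials of degree $s$ in $y_1,\ldots,y_n$ gives $I^sV\subseteq W+I^{s+1}V$. By induction, $V=W+I^sV$ for all $s\ge1$. Since $I^s=0$ for $s>n(Q-1)$, we conclude that $W=V$.
\end{proof}

\section*{Appendix C: Proof of Theorem \ref{th-main}}
\begin{proof}
Let $\mu=z/q$. Let $b$ be the least power of $2$ with $b\ge\frac{4}{\epsilon\mu^2}$, and let $\delta$ be the least power of $2$ with $\delta\ge\log_2K$. Then
\[
8\le b\le n=b\delta\le\frac{8}{\epsilon\mu^2}\cdot2\log_2K=\Lambda.
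\]
Put $a=\lfloor\mu b\rfloor-1$. Since $\mu b>4$, we have $1\le a<b$ and
\[
\frac{a+1}{b}\le\mu,\qquad\frac ab>\mu-\frac2b>\frac\mu2.
\]
It follows that
\[
\frac{b-a}{a}-\frac{1-\mu}{\mu}=\frac{\mu-a/b}{\mu\cdot a/b}<\frac{4}{b\mu^2}\le\epsilon.
\]

Apply Construction \ref{con}, regard all spaces and maps as $\mathbb F_2$-linear, and take the direct sum of $q$ copies. This preserves \eqref{eq-space} and the two ratios in Lemma \ref{le-con}. The new space $V$ has binary dimension
\[
F=q\cdot4n\cdot a(bn)^{n+1}\le4q\,n^{2n+4}\le q\,n^{3n}\le q\,\Lambda^{3\Lambda}.
\]
The number $Z=\mu F$ is an integer, and $\dim\cS_k=\frac{a+1}{b}F\le Z<F$. By Lemma \ref{le-pad} there is an $F$-division binary linear scheme with $\frac MN=\frac zq$ and $R=\frac{b-a}{a}\le\frac{q-z}{z}+\epsilon$.
\end{proof}

\end{document}
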